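\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\intg}{\mathrm{int}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
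\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Graded perfectoid rings for arbitrary grading groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that perfectoid rings with an action of an arbitrary affine monoid scheme are equivalent to perfect prisms with such an action. In particular, the Ishizuka--Yoshikawa equivalence between $G$-graded perfectoid rings and $G$-graded perfect prisms holds for every abelian group $G$. Their results on degree-zero parts, perfectoidization and Andr\'e's flatness lemma hold exactly when $G$ does not contain $\Z[1/p]/\Z$. For the remaining groups the degree-zero part need not be perfectoid, and we classify all complete Noetherian local rings that occur. The normal ones are precisely the log regular rings.
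\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime number and $G$ an abelian group. Bhatt and Scholze identified perfectoid rings with perfect prisms \cite[Theorem 3.10]{BS22}. Ishizuka and Yoshikawa extended this to $G$-graded rings when $G$ is torsion-free \cite[Theorem 5.5]{IY25}. Under the same assumption they showed that the degree-zero part of a graded perfectoid ring is perfectoid, and they proved graded forms of perfectoidization and of Andr\'e's flatness lemma. Their later work on absolute perfectoidization and perfectoid purity \cite{IY26b,IY26c} also takes $G$ to be torsion-free.

This assumption excludes some basic examples. The ring $\Z_p[p^{1/p^\infty}]$ is graded by $\Z[1/p]/\Z$, with $p^a$ in degree $a$. Its completion is perfectoid, but its degree-zero part is $\Z_p$. The method of \cite{IY25} does not apply to it, because the tilt is graded there by dividing degrees by $p$. In this paper we remove the assumption on $G$, and we describe what changes when torsion is present.

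We work with \emph{adic rings}, meaning rings that are complete and separated for a finitely generated ideal containing $p$. A \emph{$G$-grading} on an adic ring $R$ is a continuous action of $\Spec\Z_p[G]$. Equivalently, $R$ is the completion of a graded ring $R_{\gr}=\bigoplus_gR_g$ with complete components (Lemma \ref{lem:gradings}).

\begin{definition}
A \emph{$G$-graded perfectoid ring} is a $G$-graded adic ring whose underlying ring is perfectoid. A \emph{$G$-graded perfect prism} is a perfect prism $(A,I)$ in which $A$ is a $G$-graded adic ring, $I$ is homogeneous and topologically nilpotent, and $\delta(A_g)\subseteq A_{pg}$ for all $g$.
\end{definition}

For the $p$-adic topology on $R$ and the $(p,I)$-adic topology on $A$, these are the completions of the gradedwise complete objects of \cite{IY25}. The equivalence holds with no hypothesis on the group that acts. It need not be diagonalizable, commutative or flat, and it may be just a monoid.

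\begin{theoremA}[Theorem \ref{thm:equiv} and Corollary \ref{cor:graded}]\label{A}
Let $H$ be any affine monoid scheme over $\Z_p$. The functor $(A,I)\mapsto A/I$ is an equivalence from $H$-equivariant perfect prisms to $H$-equivariant perfectoid rings. In particular, for every abelian group $G$ it is an equivalence from $G$-graded perfect prisms to $G$-graded perfectoid rings.
\end{theoremA}

In general the degree-zero part comes from a prism which is not perfect.

\begin{theoremA}[Theorem \ref{thm:zero}]\label{B}
Let $R=A/I$ be a $G$-graded perfectoid ring and put $I_0=I\cap A_0$. Then $I=I_0A$, the pair $(A_0,I_0)$ is a bounded prism, and $R_0=A_0/I_0$. The ring $R_0$ is perfectoid if and only if $R_g=0$ for every nonzero $g\in G[p^\infty]$.
\end{theoremA}

Next we find the exact range of \cite[Corollaries 4.5, 4.18 and 4.23]{IY25}. Write $G^\circ$ for the largest $p$-divisible subgroup of $G$. It contains all degrees that occur in a $G$-graded perfectoid ring.

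\begin{theoremA}[Section \ref{sec:range}]\label{C}
Give all perfectoid rings the $p$-adic topology. The following conditions on $G$ are equivalent.
\begin{enumerate}
\item $G$ has no subgroup isomorphic to $\Z[1/p]/\Z$.
\item $R_0$ is perfectoid for every $G$-graded perfectoid ring $R$.
\item Every $G$-graded perfectoid ring $R$ has a topologically nilpotent $\varpi\in R_0$ with $p\in\varpi^pR_0$ such that the $p$-th power maps $R_{\gr}/\varpi\to R_{\gr}/\varpi^p$ and $R_{\gr}[\varpi^\infty]\to R_{\gr}[\varpi^\infty]$ are bijective.
\item For every $G$-graded perfectoid ring $R$ and every graded quotient $B$ of $R_{\gr}$, the perfectoidization $B_{\perfd}$ has a $G$-grading for which $B\to B_{\perfd}$ is graded.
\item Every $G$-graded perfectoid ring $R$ has a $p$-completely faithfully flat $G$-graded perfectoid algebra $R'$ with the following property. Each polynomial $X^m+a_1X^{m-1}+\dots+a_m$ with $m\ge1$, $h\in G^\circ$ and $a_i\in R_{ih}$ has a root in $R'_h$ that admits a compatible system of homogeneous $p$-power roots.
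\end{enumerate}
\end{theoremA}

Theorem \ref{C} raises the question of which rings replace perfectoid rings in degree zero. We answer it completely for complete Noetherian local rings. Let $(S,\fm_S,k)$ be such a ring, with $k$ any field of characteristic $p$, and let $C$ be a Cohen ring of $k$. We call $S$ a \emph{degree-zero ring} if $S=R_0$ for some $G$ and some $G$-graded perfectoid ring $R$ with the $\fm_SR$-adic topology.

The answer uses \emph{cone algebras} $\cE$ over $C$ and their power series rings $C[[\cE]]$ (Definition \ref{def:cone}). Over $\bar k$, the variety attached to a cone algebra is a finite union of toric varieties. Normal affine monoid rings and Stanley--Reisner rings are examples.

\begin{theoremA}[Section \ref{sec:noeth}]\label{D}
Let $S$ be as above.
\begin{enumerate}
\item $S$ is a degree-zero ring if and only if $S\cong C[[\cE]]/(\theta)$ for a cone algebra $\cE$ and an element $\theta$ with constant term $p$.
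\item If $S$ is normal, then $S$ is a degree-zero ring if and only if it is log regular.
\item $S$ is a degree-zero ring with $R$ strongly graded (that is, $R_gR_{-g}=R_0$ for all $g$) if and only if $S$ is regular.
\end{enumerate}
If $[k:k^p]<\infty$, the same statements hold with the $p$-adic topology on $R$.
\end{theoremA}

Here $S$ is \emph{log regular} if $S\cong C[[M]]/(\theta)$ for a fine, saturated and sharp monoid $M$ and an element $\theta$ with constant term $p$. By \cite[Theorem 3.2]{Kat94}, this says that $S$ carries a log regular structure in Kato's sense. No monoid is given in advance in Theorem \ref{D}: it is recovered from the grading. The theorem applies to the completed local rings of any Noetherian degree-zero part at primes containing $p$ (Corollary \ref{cor:local}).

\begin{remark}
Graded perfectoid rings were first studied by Gabber and Ramero \cite[\S16.6]{GR18}; see also \cite{Din26} for a version of the formalism for Huber rings. Gradings are treated as coactions in \cite{IY26a,IY26b}. The proof of Theorem \ref{A} is short, and combines that viewpoint with Fontaine's infinitesimal universal property of $A_{\inf}$ \cite{Fon94}.

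The perfectoid cover of a log regular ring used in Theorem \ref{D} is due to Gabber and Ramero \cite{GR18}. See \cite{INS25} for it, and \cite{IN24,Ish24} for its prismatic form and for non-normal examples. Our contribution to Theorem \ref{D} is the converse direction, together with the class of algebras for which the two directions meet. Part (3) is close to the $p$-adic Kunz theorem of \cite{BIM19}, which gives another route to its ``only if'' half. Part (2) is similar in spirit to Achinger's characterization of smooth projective toric varieties by Frobenius pushforwards \cite{Ach15}. We do not treat the theorem of \cite{IY25} on perfectoid purity.
\end{remark}

\subsection*{Structure of this paper}
Section 2 collects facts on perfect prisms and gradings. Section 3 proves Theorem \ref{A}. Section 4 studies the degree-zero prism and proves Theorems \ref{B} and \ref{C}. Section 5 proves Theorem \ref{D}.

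\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
\item[(a)] Rings are commutative. An ideal of definition of an adic ring is always finitely generated and contains $p$. Morphisms of adic rings are continuous.
\item[(b)] If $R$ is adic and $\cH$ is a $\Z_p$-algebra, then $R\hot\cH=\varprojlim_n(R/J^n\otimes_{\Z_p}\cH)$, where $J$ is an ideal of definition. We put $R\langle G\rangle=R\hot\Z_p[G]$. Its elements are the sums $\sum_ga_gt^g$ with $a_g\to0$.
\item[(c)] $G[p^n]$ is the kernel of $p^n$ on $G$, and $G[p^\infty]=\bigcup_nG[p^n]$. The Tate module $T_pG$ is the group of sequences $(g_n)_{n\ge0}$ with $g_0=0$ and $pg_{n+1}=g_n$. It is torsion-free.
\item[(d)] The Frobenius lift of a $\delta$-ring is denoted by $\phi$. An element $d$ is \emph{distinguished} if $\delta(d)$ is a unit.
\end{enumerate}

\subsection{Perfectoid rings and perfect prisms}
We use the following facts from \cite[\S\S2--3]{BS22}. The functor $(A,I)\mapsto A/I$ is an equivalence from perfect prisms to perfectoid rings. For a perfect prism, $A=W(A/p)$ is $(p,I)$-adically complete, and $I$ is generated by a distinguished nonzerodivisor. Conversely, if $d$ is a distinguished element of a $(p,d)$-adically complete perfect $\delta$-ring $A$, then $(A,(d))$ is a perfect prism. A perfectoid ring $R$ is reduced and satisfies $R[p^\infty]=R[p]$ \cite[\S2.1]{CS24}.

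An algebra over a field $k$ of characteristic $p$ is \emph{relatively perfect} if its relative Frobenius is bijective. Its cotangent complex then vanishes \cite[Lemma 6.5.13]{GR03}. This has the following consequence, where $C$ is a Cohen ring of $k$.
\begin{equation}\label{eq:etale}
\parbox{0.85\textwidth}{If $B$ is a flat $C$-algebra and $B/p$ is relatively perfect over $k$, then $B/p^N$ is formally \'etale over $C/p^N$ for all $N$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\kappa$ be a perfect $\F_p$-algebra, and let $B$ be an adic ring with ideal of definition $\fb$. Every ring map $W(\kappa)\to B/\fb$ lifts uniquely to a ring map $f\colon W(\kappa)\to B$. If $W(\kappa)$ is adic and the given map is continuous, then so is $f$. If $\psi$ is a Frobenius lift on $B$, then $\psi f=f\phi$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:etale} with $C=\Z_p$ to the thickenings $B/\fb^N\to B/\fb$. If an open ideal $\fa$ satisfies $f(\fa)\subseteq\fb$, then $f(\fa^N)\subseteq\fb^N$, which gives continuity. The maps $\psi f$ and $f\phi$ agree modulo $p$, so they are equal by uniqueness.
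\end{proof}

\begin{lemma}\label{lem:top}
Let $A$ be a perfect $\delta$-ring and $\fJ$ a finitely generated ideal containing $p$.
\begin{enumerate}
\item $\phi$ is a homeomorphism for the $\fJ$-adic topology, and the $\fJ$-adic completion of $A$ is a perfect $\delta$-ring.
\item Suppose that $(A,I)$ is a perfect prism and $I\subseteq\fJ$. Then $A$ is $\fJ$-adically complete if and only if $A/I$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\fJ=(x_1,\dots,x_r)$. We have $\phi(\fJ)\subseteq\fJ$, and $\phi^{-1}$ maps the open ideal $(p,x_1^p,\dots,x_r^p)$ into $\fJ$. So $\phi$ extends to an automorphism of the completion. The map $\delta$ extends by \cite[Lemma 2.17]{BS22}.

(2) Since $A$ is derived $I$-complete, derived Nakayama shows that $A$ is derived $\fJ$-complete if and only if $A/I$ is. In a derived $\fJ$-complete ring the ideal $\bigcap_n\fJ^n$ is nilpotent \cite[Tag 0G3I]{Sta}. Both rings are reduced, so derived and classical completeness agree for them.
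\end{proof}

\subsection{Actions and gradings}
Let $H=\Spec\cH$ be an affine monoid scheme over $\Z_p$. An \emph{action} of $H$ on an adic ring $R$ is a continuous, counital and coassociative ring map $\rho\colon R\to R\hot\cH$.

For $\cH=\Z_p[G]$, write $\rho(a)=\sum_g\pi_g(a)t^g$. The $\pi_g$ are orthogonal projectors with $a=\sum_g\pi_g(a)$. Their images $R_g$ are closed and satisfy $R_gR_h\subseteq R_{g+h}$. An ideal is \emph{homogeneous} if it is stable under all $\pi_g$. The inverse of a homogeneous unit is homogeneous. For a subset $X\subseteq G$, let $R_X$ be the set of elements whose components outside $X$ vanish. A homomorphism $G\to G'$ \emph{coarsens} a $G$-grading to a $G'$-grading.

\begin{lemma}\label{lem:gradings}
A $G$-graded adic ring $R$ has a homogeneous ideal of definition. Any such ideal $J$ is generated by finitely many homogeneous elements. If $J_{\gr}$ is the ideal that they generate in $R_{\gr}=\bigoplus_gR_g$, then $R_{\gr}/J_{\gr}^n=R/J^n$ for all $n$.
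\end{lemma}

\begin{proof}
Let $J$ be any ideal of definition. By continuity of $\rho$, there is an $m$ with $\pi_g(J^m)\subseteq J$ for all $g$, and we take $m=1$ if $J$ is homogeneous. Let $J'$ be generated by $p$ and by finitely many components of the generators of $J^m$, chosen so that $J^m\subseteq J'+J^{m+1}$. Nakayama's lemma gives $J^m\subseteq J'\subseteq J$. This proves the first two claims. For the last, $R_{\gr}$ is dense in $R$, and applying the $\pi_g$ shows that $J^n\cap R_{\gr}=J_{\gr}^n$.
\end{proof}

Conversely, the completion of a graded ring along a finitely generated homogeneous ideal containing $p$ is a graded adic ring. Thus our graded adic rings are the pro-$G$-graded adic rings of \cite[Definition 3.9]{IY25} in which $p$ is topologically nilpotent.

\section{The categorical equivalence}

\begin{definition}
An \emph{$H$-equivariant perfectoid ring} is an adic ring with an $H$-action whose underlying ring is perfectoid. An \emph{$H$-equivariant perfect prism} is a perfect prism $(A,I)$ in which $A$ is an adic ring with an $H$-action $\rho$, the ideal $I$ is topologically nilpotent, and $\rho(I)$ maps to zero in $(A/I)\hot\cH$. Morphisms are continuous and equivariant.
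\end{definition}

Here $A/I$ is an adic ring by Lemma \ref{lem:top}(2), and $\rho$ induces an action on it.

\begin{theorem}\label{thm:equiv}
The functor $(A,I)\mapsto A/I$ is an equivalence from $H$-equivariant perfect prisms to $H$-equivariant perfectoid rings. If $\psi$ is a Frobenius lift on $\cH$, then every $H$-equivariant perfect prism satisfies $(\phi\otimes\psi)\rho=\rho\phi$.
\end{theorem}

\begin{proof}
Let $R$ be an $H$-equivariant perfectoid ring with action $\rho_R$ and ideal of definition $J$. Let $(A,I)$ be its perfect prism, $q\colon A\to R$ the quotient map, and $\fJ=q^{-1}(J)$. By Lemma \ref{lem:top}(2), $A$ is adic with ideal of definition $\fJ$. This is the only adic topology on $A$ which induces that of $R$ and makes $I$ topologically nilpotent. A map of perfect prisms is continuous for these topologies if and only if the induced map of perfectoid rings is.

By Lemma \ref{lem:lift}, the continuous map
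\[
A\xrightarrow{\ \rho_Rq\ }R\hot\cH\longrightarrow(R/J)\otimes\cH=(A\hot\cH)/\fJ
\]
has a unique lift $\rho_A\colon A\to A\hot\cH$, and this lift is continuous. The maps $(q\otimes1)\rho_A$ and $\rho_Rq$ agree modulo $J$, so they are equal by the same lemma. In particular $\rho_A(I)$ dies in $R\hot\cH$.

The counit and coassociativity axioms for $\rho_A$ are equalities of ring maps from $A$ to $A$ and to $A\hot(\cH\otimes\cH)$. They hold modulo $\fJ$ because they hold for $\rho_R$. Hence they hold, again by uniqueness. So the functor is essentially surjective.

Let $f\colon(A,I)\to(A',I')$ be a continuous map between equivariant perfect prisms which induces an equivariant map $A/I\to A'/I'$. Then $(f\otimes1)\rho_A$ and $\rho_{A'}f$ agree modulo an ideal of definition containing $I'$, so $f$ is equivariant. Together with the ungraded equivalence, this proves full faithfulness. The last assertion is the last part of Lemma \ref{lem:lift}.
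\end{proof}

\begin{corollary}\label{cor:graded}
For every abelian group $G$, the categories of $G$-graded perfectoid rings and of $G$-graded perfect prisms are equivalent. For a $G$-graded perfect prism $(A,I)$, the map $\phi^n$ restricts to homeomorphisms
\begin{equation}\label{eq:phi}
A_{\{h\,:\,p^nh=g\}}\xrightarrow{\ \sim\ }A_g\qquad(g\in G,\ n\ge0),
\end{equation}
and $A_g=0$ for $g\notin G^\circ$.
\end{corollary}

\begin{proof}
Take $\cH=\Z_p[G]$ and $\psi(t^g)=t^{pg}$ in Theorem \ref{thm:equiv}. The condition on $\rho(I)$ says that $I$ is homogeneous. The identity $(\phi\otimes\psi)\rho=\rho\phi$ gives $\phi(A_g)\subseteq A_{pg}$. Since $A$ is $p$-torsion-free, the condition $\delta(A_g)\subseteq A_{pg}$ is therefore automatic. This proves the equivalence.

We have $\pi_g\phi^n=\phi^n\sum_{p^nh=g}\pi_h$, and $\phi$ is a homeomorphism. This gives \eqref{eq:phi}. If $A_g\ne0$, then $A_h\neq0$ for some $h$ with $ph=g$. Iterating, we find that $g$ lies in a $p$-divisible subgroup.
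\end{proof}

All our examples come from the next lemma.

\begin{lemma}\label{lem:construct}
Let $\cP$ be a $p$-torsion-free $G$-graded ring with $\cP/p$ perfect. Let $\fn\subseteq\cP_0$ be a finitely generated ideal containing $p$, and let $A$ be the $\fn$-adic completion of $\cP$. Then $A$ is a perfect $\delta$-ring, and $A_0$ is the $\fn$-adic completion of $\cP_0$. If $\theta\in\fn A_0$ is distinguished, then $A/\theta$ is a $G$-graded perfectoid ring with degree-zero part $A_0/\theta$.
\end{lemma}

\begin{proof}
The $p$-adic completion of $\cP$ is $W(\cP/p)$, so $A$ is a perfect $\delta$-ring by Lemma \ref{lem:top}(1). The pair $(A,(\theta))$ is a perfect prism. Its ideal is homogeneous, and $\theta A\cap A_0=\theta A_0$.
\end{proof}

\begin{example}\label{ex:group}
Let $P=A/d$ be perfectoid, and suppose that $p$ is bijective on $G$. Applying Lemma \ref{lem:construct} to $\cP=A[G]$, $\fn=(p,d)$ and $\theta=d$ shows that $P\langle G\rangle$ is a $G$-graded perfectoid ring for the $p$-adic topology.
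\end{example}

\begin{example}\label{ex:kummer}
Grade $\cP=\Z_p[u^{\pm1/p^\infty}]$ by $Q=\Z[1/p]/\Z$, with $u^a$ in degree $a$. Take $\fn=(p,u-1)$ and $\theta=1+p-u$. The element $\theta$ is distinguished, as one sees by setting all $u^a$ equal to $1$. We obtain the $Q$-graded perfectoid ring
\[
K=\Z_p[(1+p)^{1/p^\infty}]^{\wedge p},\qquad K_0=\Z_p .
\]
\end{example}

\section{The degree-zero part}

\subsection{The degree-zero prism}

\begin{theorem}\label{thm:zero}
Let $(A,I)$ be a $G$-graded perfect prism. Put $R=A/I$ and $I_0=I\cap A_0$.
\begin{enumerate}
\item $I=I_0A$, the pair $(A_0,I_0)$ is a bounded prism, and $R_0=A_0/I_0$.
\item The following are equivalent: $R_0$ is perfectoid; the prism $(A_0,I_0)$ is perfect; $R_g=0$ for all nonzero $g\in G[p^\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $I=(d)$, and let $\fJ\supseteq I$ be a homogeneous ideal of definition. We claim that $\fa=\fJ+\delta(I_0)A$ is the unit ideal.

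Suppose not. The graded ring $A/\fa$ then has a nonzero graded quotient $F$ in which all nonzero homogeneous elements are units. The degrees that occur in $F$ form a subgroup $N$. Let $\kappa$ be a residue field of $F$. It is perfect, being a quotient of $A/p$. By Lemma \ref{lem:lift}, the map $A\to\kappa$ lifts to a continuous $\delta$-map $\varepsilon\colon A\to W(\kappa)$.

The map $A\to\kappa$ respects the $G/N$-gradings, with $\kappa$ in degree zero. By uniqueness of lifts to $W(\kappa)\langle G/N\rangle$, so does $\varepsilon$. Thus $\varepsilon(A_g)=0$ for $g\notin N$.

Each component $d_g$ of $d$ lies in $I$, so $\varepsilon(d_g)\in pW(\kappa)$. Since $\varepsilon(d)$ is distinguished, some $\varepsilon(d_g)$ has valuation exactly one. Then $g\in N$, so there is an $a\in A_{-g}$ whose image in $F$ is a unit. The element $x=ad_g$ lies in $I_0$, and $\varepsilon(x)$ has valuation one. Hence $\delta(x)$ is nonzero in $\kappa$. This contradicts $\delta(x)\in\fa$ and proves the claim.

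For $x=dv$ we have $\delta(x)\equiv v^p\delta(d)\pmod{\fJ}$. By the claim, the elements $x/d$ with $x\in I_0$ generate the unit ideal. So $I=I_0A$.

Write $d=\sum_iv_ix_i$ with $x_i\in I_0$ and $v_i\in A$. Define $A_0$-linear maps $f_i\colon I_0\to A_0$ by $f_i(x)=\pi_0(v_ix/d)$. Then
\[
\sum_ix_if_i(x)=x,\qquad\sum_if_i(x_i)=1 .
\]
Thus the ideal $I_0$ is finitely generated and projective, with unit trace ideal. It is therefore invertible. Applying $\pi_0$ to $p\in I_0A+\phi(I_0)A$ gives $p\in I_0+\phi(I_0)A_0$. The $\delta$-subring $A_0$ is a direct summand of the $A_0$-module $A$, so it is $(p,I_0)$-adically complete. Finally, $A_0/I_0=R_0\subseteq R$ has bounded $p^\infty$-torsion.

(2) We have $R_g=A_g/I_0A_g$, and $A_g$ is $I_0$-adically separated. So $R_g=0$ if and only if $A_g=0$. By \eqref{eq:phi}, $\phi^n$ maps $A_{G[p^n]}$ bijectively onto $A_0$. Hence the second and third conditions are equivalent, and the second implies the first.

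Suppose that $R_0$ is perfectoid, with perfect prism $(A',(d'))$. Give $R_0$ the $p$-adic topology and the trivial grading. By Corollary \ref{cor:graded}, the inclusion $R_0\to R$ lifts to a graded map, so we get a map of prisms $(A',(d'))\to(A_0,I_0)$. We have $I_0=d'A_0$ by \cite[Lemma 3.5]{BS22}. The map is bijective modulo $d'$, and both rings are $d'$-torsion-free and $d'$-adically complete. So $A_0\cong A'$ is perfect.
\end{proof}

\begin{remark}
Applied to the coarsened grading by $G/G[p^\infty]$, the theorem shows that $R_{G[p^\infty]}$ is always perfectoid. For torsion-free $G$, it shows together with \cite[Proposition 4.4]{IY25} that our graded perfectoid rings are the pro-$G$-graded perfectoid rings of \cite{IY25}, for every adic topology.
\end{remark}

\subsection{The range of the torsion-free theory}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (1). A $p$-divisible group with an element of order $p$ contains $\Z[1/p]/\Z$. So $p$ is bijective on $G^\circ$. By Corollary \ref{cor:graded}, every $G$-graded perfectoid ring $R$ is graded by $G^\circ$. Theorem \ref{thm:zero} now gives (2).

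For (3), use (2) to choose $\varpi\in R_0$ such that $\varpi^p$ is a unit multiple of $p$ \cite[Lemma 3.9]{BMS18}. For the perfectoid ring $R$, the $p$-th power maps $R/\varpi\to R/\varpi^p$ and $R[\varpi^\infty]\to R[\varpi^\infty]$ are bijective \cite[Theorem 3.50 and Remark 3.51]{INS25}. We have $R/\varpi^i=R_{\gr}/\varpi^i$ for all $i$. Also $R[\varpi^\infty]=R[p]$ meets $pR$ in zero. The components of an element of $R[p]$ lie in $R[p]$, and almost all of them lie in $pR$. So $R[\varpi^\infty]\subseteq R_{\gr}$, and (3) follows.

For (4), recall that $B_{\perfd}$ is the initial perfectoid $B$-algebra \cite[Corollary 7.3]{BS22}. By Example \ref{ex:group}, the map $B\to B[G^\circ]\to B_{\perfd}\langle G^\circ\rangle$ extends uniquely to a map $B_{\perfd}\to B_{\perfd}\langle G^\circ\rangle$. The universal property shows that this is an action. It also shows that $B_{\perfd}$ is initial among graded perfectoid $B$-algebras.

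For (5), choose a $p$-completely faithfully flat perfectoid $R$-algebra $P$ in which every nonconstant monic polynomial has a root \cite[Theorem 7.14]{BS22}. Put $R'=P\langle G^\circ\rangle$, with $P$ in degree zero, and consider the graded map
\[
R\xrightarrow{\ \rho\ }R\langle G^\circ\rangle\longrightarrow R'.
\]
The map $\rho$ differs from the inclusion of $R$ by the automorphism $at^g\mapsto\rho(a)t^g$ of $R\langle G^\circ\rangle$. So the composite is $p$-completely faithfully flat. It sends $a_i$ to $a_it^{ih}$. Choose a root $b\in P$ of $X^m+\sum_ia_iX^{m-i}$, together with compatible $p$-power roots of $b$. Then $bt^h$ is the required root, and the elements $b^{1/p^n}t^{h/p^n}$ are its $p$-power roots.

\smallskip
Now assume that $G$ contains $Q=\Z[1/p]/\Z$. The ring $K$ of Example \ref{ex:kummer} has $K_0=\Z_p$, so (2) and (3) fail.

For (4), take $R=\F_p[u^{1/p^\infty}]$ with its $Q$-grading, and $B=R/(u-1)$. Then $B_{\perfd}=\F_p$. The element $u^{1/p}$ has nonzero degree and maps to $1$. So (4) fails.

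For (5), let $R'$ be a $p$-completely faithfully flat $G$-graded perfectoid $K$-algebra, and let $\ell\ne p$ be a prime. We show that $X^\ell-p$ has no root in $R'$. Since $Q$ is divisible, there is a retraction $G\to Q$. Coarsening along it, we may assume that $G=Q$.

Let $A'$ be the prism of $R'$. Its ideal is $(1+p-u)$, and it contains the homogeneous units $u^a$. Put $B=A'_0/p$. By \eqref{eq:phi}, $\phi$ maps $\bigoplus_{i=0}^{p-1}A'_0u^{i/p}$ bijectively onto $A'_0$. So the Frobenius of $B$ is injective, and $B$ is free over $B^p$ on $1,u,\dots,u^{p-1}$. It follows that $B^p/(u^p-1)\to B/(u-1)$ is bijective. This says that $R'_0/p=B/(u-1)$ is perfect.

The ring $R'_0$ is nonzero, $p$-torsion-free and $p$-adically complete. Hence it is the ring of Witt vectors of $R'_0/p$, and it maps to $W(\kappa)$ for some perfect field $\kappa$. Since $R'_a=R'_0u^a$, the ring $R'$ maps to the completion of $\bigcup_nW(\kappa)[(1+p)^{1/p^n}]$. Each term of this union is totally ramified of degree $p^n$ over $W(\kappa)$. So the completion is a valuation ring with value group $\Z[1/p]\,v(p)$, and $p$ is not an $\ell$-th power in it. Thus (5) fails.
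\end{proof}

\section{Noetherian degree-zero parts}\label{sec:noeth}

Throughout this section, $(S,\fm_S,k)$ is a complete Noetherian local ring of residue characteristic $p$, and $C$ is a Cohen ring of $k$.

\subsection{Cone algebras}

\begin{definition}\label{def:cone}
A \emph{cone algebra} over $C$ is a $\Z[1/p]^s$-graded $C$-algebra $\cE$, for some $s\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $\cE_0=C$, each $\cE_\mu$ is a finite free $C$-module, and $\cE_\mu\cE_{-\mu}=0$ for $\mu\ne0$.
\item[(b)] $\cE/p$ is relatively perfect over $k$. Equivalently, for every $\mu$ the $p$-th powers of a basis of $\cE_\mu$ form a basis of $\cE_{p\mu}$.
\item[(c)] $\cE^{\intg}=\bigoplus_{\mu\in\Z^s}\cE_\mu$ is a finitely generated $C$-algebra.
\end{enumerate}
By (a), the projection $\cE\to\cE_0=C$ is a ring map. We write $C[[\cE]]$ for the completion of $\cE^{\intg}$ at the kernel $\fn$ of $\cE^{\intg}\to C\to k$. The induced map $C[[\cE]]\to C$ is the \emph{constant term}.
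\end{definition}

\begin{example}\label{ex:monoid}
Let $M\subseteq\Z^s$ be a finitely generated sharp monoid with $M[1/p]\cap\Z^s=M$. For instance, $M$ may be saturated with $M^{\gp}=\Z^s$. Then $\cE=C[M[1/p]]$ is a cone algebra, and $C[[\cE]]=C[[M]]$. The quotient of $\cE$ by any radical ideal of the monoid $M[1/p]$ is again a cone algebra. If $\cE$ is any cone algebra, then so is $\cE[y^{1/p^\infty}]$, with one more degree for $y$. Its power series ring is $C[[\cE]][[y]]$.
\end{example}

\begin{remark}
The ring $E=\cE^{\intg}\otimes_C\bar k$ is reduced, because it lies in the perfect ring $\cE\otimes_C\bar k$. Its irreducible components are toric varieties, possibly not normal. Indeed, minimal primes of $E$ are homogeneous. Let $x,y$ be nonzero elements of the same degree $\lambda$ in the quotient by one of them. Since $\dim E_{p^n\lambda}$ does not depend on $n$, the monomials $x^iy^{p^n-i}$ are linearly dependent for large $n$. So $x/y\in\bar k$, and the quotient is a monoid algebra.
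\end{remark}

\begin{proposition}\label{prop:exist}
If $S\cong C[[\cE]]/(\theta)$ with $\theta$ of constant term $p$, then $S$ is a degree-zero ring. If $S$ is regular, then it is a degree-zero ring with $R$ strongly graded. If $[k:k^p]<\infty$, then in both cases $R$ can be taken with the $p$-adic topology instead.
\end{proposition}

\begin{proof}
Lift a $p$-basis of $k$ to elements $(x_i)_{i\in\Sigma}$ of $C$, and put
\[
C_\infty=C\otimes_{\Z[x_i]}\Z[x_i^{1/p^\infty}].
\]
This ring is free over $C$, and $C_\infty/p=k_{\perf}$. It is graded by $\bigoplus_\Sigma\Z[1/p]/\Z$, with degree-zero part $C$.

Put $\cP=C_\infty\otimes_C\cE$, graded by $G=\bigoplus_\Sigma\Z[1/p]/\Z\oplus(\Z[1/p]/\Z)^s$. Then $\cP$ is $p$-torsion-free, $\cP/p$ is perfect by (b), and $\cP_0=\cE^{\intg}$. Let $A$ be the $\fn$-adic completion of $\cP$, so that $A_0=C[[\cE]]$.

The projection $\cP\to C_\infty$ induces a map $A\to W(k_{\perf})$, which is a $\delta$-map by Lemma \ref{lem:lift}. The kernel of $\cP/\fn\cP\to k_{\perf}$ is a nil ideal, so $A$ is local and this map is local. It sends $\theta$ to $p$. Hence $\theta$ is distinguished, and Lemma \ref{lem:construct} applies.

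Suppose that $S$ is regular of dimension $r$. A regular system of parameters gives a presentation $S=C[[y_1,\dots,y_r]]/(\theta)$, where $\theta\in p+(y_1,\dots,y_r)$. Put $u_j=1+y_j$, and repeat the argument with
\[
\cP=C_\infty[u_1^{\pm1/p^\infty},\dots,u_r^{\pm1/p^\infty}],\qquad\fn=(p,y_1,\dots,y_r),
\]
and the projection $u_j^a\mapsto1$. Every degree now contains a unit.

If $[k:k^p]<\infty$, then $G[p]$ is finite in both constructions. By \eqref{eq:phi}, $\phi$ is then bijective on $A_{\gr}$. Each $A_g$ is a direct summand of $A$, so it is $(p,\theta)$-adically complete. Apply Lemma \ref{lem:construct} to $A_{\gr}$, the ideal $(p,\theta)$ and the element $\theta$. The resulting ring is $p$-adic and has the same graded components.
\end{proof}

\subsection{From torsion gradings to a lattice grading}
Let $R=A/I$ be a $G$-graded perfectoid ring with $R_0=S$ and the $\fm_SR$-adic topology. Put $D=A_0$. By Theorem \ref{thm:zero}, $D$ is $I_0$-adically complete and $D/I_0=S$. So $D$ is a Noetherian local ring, and $I_0=(d)$ with $d$ distinguished. Let $\fm$ be the maximal ideal of $D$. The topology of $A$ is $\fm A$-adic, and $\fm^NA\cap D=\fm^N$. Hence $D$ is complete, with the $\fm$-adic topology.

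By \eqref{eq:phi}, for each $n$ the ring $D$ has a $G[p^n]$-grading with components $D^n_g=\phi^n(A_g)$. We call it the \emph{level $n$ grading}, and write $\pi^n_g$ for its projectors. Whenever the terms are defined, we have
\begin{equation}\label{eq:levels}
D^n_0=\phi^n(D),\qquad D^{n+1}_g\subseteq D^n_{pg},\qquad\phi(D^n_g)=D^{n+1}_g .
\end{equation}

Let $U$ be the group of those $g\in G[p^\infty]$ for which $A_g$ contains a unit. For $g\in G[p^n]$, we have $g\in U$ if and only if $D^n_g\not\subseteq\fm$. A unit in $D^n_g$ has a level $n+1$ component outside $\fm$, so $U$ is $p$-divisible. Put
\[
\Lambda=T_p(G/U).
\]
Since $U$ is $p$-divisible, $(G/U)[p^n]=G[p^n]/U[p^n]$, and $T_pG\to\Lambda$ is surjective.

\begin{lemma}\label{lem:lattice}
The ring $D$ has a $\Lambda$-grading with components
\[
D_\lambda=\{x\in D:\pi^n_g(x)=0\text{ for all $n$ and all $g$ with }g+U\ne\lambda_n\}.
\]
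Its projectors $\sigma_\lambda$ commute with all $\pi^n_g$. The ideal $\fm$ is homogeneous and contains $D_\lambda$ for $\lambda\neq0$. An element $x\in D$ lies in $D_\lambda$ if and only if $\phi(x)\in D_{p\lambda}$.
\end{lemma}

\begin{proof}
Coarsen the level $n$ grading to $(G/U)[p^n]$. Its components of nonzero degree lie in $\fm$. So $\fm$ and its powers are homogeneous, and $k$ is concentrated in degree zero.

Fix $N$, and let $X_n$ be the set of degrees that occur in $D/\fm^N$ for this grading. Each $\fm^i/\fm^{i+1}$ is a graded $k$-vector space, so $|X_n|$ is at most the length of $D/\fm^N$. By \eqref{eq:levels}, multiplication by $p$ maps $X_{n+1}$ onto $X_n$. These maps are therefore bijective for large $n$, and the decomposition of $D/\fm^N$ stabilizes. It defines a $\Lambda$-grading of $D/\fm^N$. Passing to the limit over $N$ gives the asserted grading.

By \eqref{eq:levels}, each $\pi^n_g$ preserves each $D_\lambda$, so it commutes with $\sigma_\lambda$. Since $(p\lambda)_{n+1}=\lambda_n$, the last formula of \eqref{eq:levels} gives $\phi(D_\lambda)\subseteq D_{p\lambda}$. The converse follows because $\phi$ is injective and $\Lambda$ is torsion-free.
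\end{proof}

Write $O$ for the component of $D$ of degree $0\in\Lambda$, and put $\fo=\fm\cap O$. Then $O$ is a $\delta$-subring of $D$.

\begin{lemma}\label{lem:O}
\begin{enumerate}
\item Every $O$-submodule of $D_\lambda$ is finitely generated and closed in $D$. The $O$-algebra $D_{\gr}=\bigoplus_\lambda D_\lambda$ is finitely generated.
\item For each $g\in U[p^n]$ there is a unit $u_g$ with $O\cap D^n_g=\phi^n(O)u_g$.
\item $O\cong C[[y_1,\dots,y_r]]$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an $O$-submodule $L\subseteq D_\lambda$, applying $\sigma_\lambda$ gives $LD\cap D_\lambda=L$. Ideals of $D$ are closed and satisfy the ascending chain condition. This proves the first claim.

Choose $\Lambda$-homogeneous generators $z_1,\dots,z_m$ of $\fm$. From $D=O+\fm$ we get $D=O[z_1,\dots,z_m]+\fm^N$ for all $N$. So the degree $\lambda$ part of $O[z_1,\dots,z_m]$ is dense in $D_\lambda$. It is also closed, so it equals $D_\lambda$.

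(2) Let $u\in D^n_g$ be a unit. Then $u_g=\sigma_0(u)$ is a unit in $O\cap D^n_g$. By Lemma \ref{lem:lattice}, we have $O\cap D^n_0=O\cap\phi^n(D)=\phi^n(O)$. The claim follows.

(3) By (1), $O$ is Noetherian. It is local, with maximal ideal $\fo$ and residue field $k$. It is $\fo$-adically complete, because it is a direct summand of $D$. By Chevalley's lemma, its topology as a subspace of $D$ is the $\fo$-adic one.

By (2), and since $\phi$ is a homeomorphism of $A$, every element of $O$ is uniquely a sum $\sum_{g\in U[p]}\phi(a_g)u_g$ with $a_g\in O$ and $a_g\to0$. So $O$, viewed as an $O$-module through $\phi$, is the completion of a free module. It is therefore flat. Hence the Frobenius of $O/p$ is flat, and $O/p$ is regular by Kunz's theorem \cite{Kun69}. Since $O$ is $p$-torsion-free, the Cohen structure theorem gives (3).
\end{proof}

The next lemma adapts the fact that Frobenius-divided sheaves are locally free; compare \cite{Gie75}.

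\begin{lemma}\label{lem:free}
Let $\lambda\in\Lambda$, and let $g\in G[p^n]$ be a lift of $\lambda_n$. Then $D_\lambda$ is free over $O$, and $D_\lambda\cap D^n_g$ is free over $\phi^n(O)$. A family in $D_\lambda\cap D^n_g$ is a basis of the first module if and only if it is a basis of the second.
\end{lemma}

\begin{proof}
Put $L=D_\lambda\cap D^n_g$. The level $n$ components of an element of $D_\lambda$ lie in the sets $u_hL$ with $h\in U[p^n]$. So the $O$-span of $L$ is dense in $D_\lambda$, and it equals $D_\lambda$ by Lemma \ref{lem:O}(1). Choose a minimal generating set $e_1,\dots,e_m$ of $D_\lambda$ inside $L$.

Suppose that $\sum_ia_ie_i=0$ with $a_i\in O$. Then $\sum_i\pi^n_h(a_i)e_i=0$ for each $h\in U[p^n]$. By minimality $\pi^n_h(a_i)\in\fo$, so $\pi^n_h(a_i)\in\phi^n(\fo)u_h$ by Lemma \ref{lem:O}(2). Summing over $h$ gives
\[
a_i\in\phi^n(\fo)O\subseteq pO+\fo^{p^n}.
\]
The ideal generated by the coefficients of all relations does not depend on the minimal generating set. The argument applies to every $n$, so this ideal lies in $\bigcap_n(pO+\fo^{p^n})=pO$. Since $D_\lambda$ is $p$-torsion-free, the module of relations equals $p$ times itself. It is zero by Nakayama's lemma, so $D_\lambda$ is free.

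Let $(e_i)$ be any $O$-basis of $D_\lambda$ inside $L$. If $x=\sum_ia_ie_i\in L$, then applying $\pi^n_g$ gives $x=\sum_i\pi^n_0(a_i)e_i$. So $(e_i)$ is a $\phi^n(O)$-basis of $L$. Any other basis of $L$ differs from it by an invertible matrix.
\end{proof}

By Lemma \ref{lem:O}(1), the $\lambda$ with $D_\lambda\ne0$ generate a finitely generated subgroup of $\Lambda$. We identify it with $\Z^s$. The following proposition extends $D_{\gr}$ to fractional degrees.

\begin{proposition}\label{prop:roots}
There is a $\Z[1/p]^s$-graded $O$-algebra $\cD$ with $\bigoplus_{\mu\in\Z^s}\cD_\mu=D_{\gr}$ and with the following properties. Each $\cD_\mu$ is finite free over $O$. The $p$-th powers of a basis of $\cD_\mu$ form a basis of $\cD_{p\mu}$. For $\mu\ne0$ we have $\cD_\mu\cD_{-\mu}=0$.
\end{proposition}

\begin{proof}
Lift the inclusion $\Z^s\to\Lambda$ to a homomorphism $\gamma\colon\Z^s\to T_pG$. For $\mu\in\Z[1/p]^s$, choose $n$ with $p^n\mu\in\Z^s$, and put
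\[
\bar\mu=\gamma(p^n\mu)_n\in G[p^n],\qquad\cD_\mu=\{a\in A_{\bar\mu}:\phi^n(a)\in D_{p^n\mu}\}.
\]
The element $\bar\mu$ does not depend on $n$ and is additive in $\mu$. By Lemma \ref{lem:lattice}, $\cD_\mu$ does not depend on $n$ either. The multiplication of $A$ makes $\cD=\bigoplus_\mu\cD_\mu$ a graded ring, and $\cD_\mu=D_\mu$ for $\mu\in\Z^s$.

We have $\phi^n(\cD_\mu)=D_{p^n\mu}\cap D^n_{\bar\mu}$. By Lemma \ref{lem:free}, $\cD_\mu$ is finite free over $O$. Moreover, a family $(e_i)$ in $\cD_\mu$ is a basis if and only if $(\phi^n(e_i))$ is a basis of $D_{p^n\mu}$. Apply this criterion to the pairs $(\mu,n+1)$ and $(p\mu,n)$. It shows that $\phi$ carries a basis $(e_i)$ of $\cD_\mu$ to a basis of $\cD_{p\mu}$. Since $A$ is $p$-torsion-free, $\delta(e_i)\in\cD_{p\mu}$. Hence the elements $e_i^p=\phi(e_i)-p\delta(e_i)$ also form a basis.

Let $\mu\ne0$. Then $\phi^n(\cD_\mu)\subseteq\fm$ for large $n$, so $\cD_\mu\cD_{-\mu}\subseteq\fo$. The same holds for every $\mu/p^j$, and $\cD_{\pm\mu}$ is spanned by $p^j$-th powers of elements of $\cD_{\pm\mu/p^j}$. Therefore $\cD_\mu\cD_{-\mu}\subseteq\bigcap_j\fo^{p^j}=0$.
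\end{proof}

\subsection{The proof of the classification}

\begin{proof}[Proof of Theorem \ref{D}]
Proposition \ref{prop:exist} and Example \ref{ex:monoid} give all the ``if'' statements. For the converses, keep the notation of the previous subsection. The case of the $p$-adic topology reduces to this one by Corollary \ref{cor:local} below, whose proof is independent.

\smallskip
\noindent\textbf{Step 1. Choice of coordinates.}
By Proposition \ref{prop:roots}, $\sigma_0\colon D\to O$ is a ring map. It commutes with $\phi$, and hence with $\delta$. So $d_0=\sigma_0(d)\in\fo$ is distinguished. Since $\delta(\fo^2)\subseteq\fo$, we get $d_0\notin\fo^2$.

Write $O=C[[y_1,\dots,y_r]]$ and $d_0\equiv ap+\sum_jb_jy_j\pmod{\fo^2}$ with $a,b_j\in C$. If $a$ is not a unit, then some $b_j$ is a unit, and we replace $y_j$ by $y_j-p$. After multiplying $d$ by a unit of $C$, we may then assume that $d_0$ has constant term $p$.

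\smallskip
\noindent\textbf{Step 2. Proof of (1).}
Put $\cE=\cD/(y_1,\dots,y_r)$. It is a cone algebra by Proposition \ref{prop:roots} and Lemma \ref{lem:O}(1). By \eqref{eq:etale}, the map $\cE\to\cE/p=\cD/\fo\cD$ lifts uniquely to $C$-algebra maps $\cE\to\cD/\fo^N\cD$. These maps are graded, by uniqueness of lifts to the group ring of $\Z[1/p]^s$ over $\cD/\fo^N\cD$.

Taking the limit in each degree gives a graded map $O\otimes_C\cE\to\cD$. In each degree this is a map of finite free $O$-modules which is bijective modulo $\fo$. So it is an isomorphism, and $D_{\gr}\cong O\otimes_C\cE^{\intg}$. By Lemma \ref{lem:gradings},
\[
D\cong C[[\cE]][[y_1,\dots,y_r]]=C[[\cE']],\qquad\cE'=\cE[y_1^{1/p^\infty},\dots,y_r^{1/p^\infty}].
\]
The constant term of $d$ is $p$ by Step 1, and $S=D/(d)$. This proves (1).

\smallskip
\noindent\textbf{Step 3. Proof of (2).}
Suppose that $S$ is normal. Since $d$ is a nonzerodivisor in the complete local ring $D$, the ring $D$ is a normal domain \cite[5.12.7]{EGA}. Hence $M=\{\lambda:D_\lambda\neq0\}$ is a monoid. It is finitely generated by Lemma \ref{lem:O}(1) and sharp by Proposition \ref{prop:roots}.

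We show that $D_\lambda$ has rank one for $\lambda\in M$. Let $x,x'\in D_\lambda$ be nonzero. The rank of $D_{p^n\lambda}$ does not depend on $n$. So the monomials $x^ix'^{\,p^n-i}$ are linearly dependent over $O$ for large $n$. Hence there is a nonzero $c\in O$ such that $z=cx/x'$ is integral over $O$. By normality $z\in D$. Comparing components in $zx'=cx$ gives $z\in O$, as required.

Let $e_\lambda$ be a basis of $D_\lambda$, and write $e_\lambda e_\nu=c\,e_{\lambda+\nu}$ with $0\ne c\in O$. For every $n$, each of these three basis elements is a unit times the $p^n$-th power of a basis of the corresponding component of $\cD$. So $c$ is a unit times a $p^n$-th power for every $n$. Since $\bigcap_n\fo^{p^n}=0$, it follows that $c$ is a unit.

The bases of the modules $D_\lambda$ therefore form a monoid. The group that it generates in $\Frac(D)^\times$ is an extension of $M^{\gp}=\Z^s$ by $O^\times$. Choose a splitting $\lambda\mapsto e_\lambda$. Then $D_{\gr}=O[M]$.

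If $\lambda\in\Z^s$ and $j\lambda\in M$ for some $j\ge1$, then $e_\lambda$ is integral over $D$, so $e_\lambda\in D$. It is a quotient of homogeneous elements, so it lies in $D_\lambda$. Thus $M$ is saturated. We conclude that $S=C[[M\oplus\mathbb{N}^r]]/(d)$ is log regular.

\smallskip
\noindent\textbf{Step 4. Proof of (3).}
Suppose that $R$ is strongly graded. Since $R_0$ is local, every $R_g$ contains a unit, and it lifts to a unit in $A_g$. So $U=G[p^\infty]$ and $\Lambda=0$. Then $D=O$ is regular and $d\notin\fo^2$ by Step 1. Hence $S$ is regular.
\end{proof}

\begin{corollary}\label{cor:local}
Let $R$ be a $G$-graded perfectoid ring with the $p$-adic topology, and suppose that $R_0$ is Noetherian. For every prime $\fp$ of $R_0$ containing $p$, the completion of $(R_0)_\fp$ is a degree-zero ring. It is therefore of the form $C[[\cE]]/(\theta)$. It is log regular if it is normal, and it is regular if $R$ is strongly graded.
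\end{corollary}

\begin{proof}
The $p$-adic completion of a localization of a perfectoid ring is perfectoid \cite[Example 3.8]{BIM19}. So is the completion of a perfectoid ring along a finitely generated ideal containing $p$ \cite[Proposition 2.1.11]{CS24}. Hence the $\fp$-adic completion of $R\otimes_{R_0}(R_0)_\fp$ is perfectoid. It is also the $\fp$-adic completion of the graded ring $R_{\gr}\otimes_{R_0}(R_0)_\fp$. So it is $G$-graded, with degree-zero part the completion of $(R_0)_\fp$, and it is strongly graded if $R$ is. The remaining assertions follow from Steps 2--4 above.
\end{proof}

\end{document}
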